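# Narrow escape to all orders: a convergent series for the mean escape time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mean time for a reflected Brownian particle to leave a smooth domain in $\mathbb R^d$, $d\ge3$, through windows of size $\varepsilon$. The window shapes are arbitrary compact sets of positive capacity. If the boundary is analytic near the windows, the escape time is exactly $\varepsilon^{2-d}$ times a convergent power series in $\varepsilon$ and $\varepsilon^{d-2}\log\varepsilon$. For smooth boundaries the series is asymptotic to all orders. For one window in $\mathbb R^3$ we compute the first five terms, where three were known. We also prove a sharp logarithmic error bound that is uniform over all windows.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge3$, be a bounded connected domain with $C^\infty$ boundary $\Sigma$ and volume $V$. Write $\bar\varphi$ for the mean of $\varphi$ over $\Omega$. The energy of a measure and the capacity of a compact set are
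$$I(\nu)=\iint|x-y|^{2-d}\,d\nu\,d\nu,\qquad \frac1{\operatorname{cap}\Gamma}=\min\{I(\nu):\nu\text{ a probability measure on }\Gamma\}.$$
The minimizer is the equilibrium measure.

Let $\Gamma\subset\Sigma$ be compact with positive capacity. Let $H^1_\Gamma$ be the closure in $H^1(\Omega)$ of the smooth functions that vanish near $\Gamma$. With diffusion coefficient $1$, the mean first passage time to $\Gamma$ is the solution $u_\Gamma\in H^1_\Gamma$ of
$$\int_\Omega\nabla u_\Gamma\cdot\nabla\varphi=\int_\Omega\varphi\qquad(\varphi\in H^1_\Gamma).\tag{1}$$
That is, $\Delta u_\Gamma=-1$, with the Dirichlet condition on $\Gamma$ and the Neumann condition elsewhere. The mean escape time is $T(\Gamma)=\bar u_\Gamma$.

Fix distinct points $p_1,\dots,p_N\in\Sigma$ and compact sets $W_i\subset T_{p_i}\Sigma\cong\mathbb R^{d-1}$ of positive capacity. No regularity of $W_i$ is assumed. Using the exponential map of $\Sigma$, put
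$$\Gamma_\varepsilon=\bigcup_i\exp_{p_i}(\varepsilon W_i),\qquad T_\varepsilon=T(\Gamma_\varepsilon).$$

### Previous results

Singer, Schuss, Holcman and Eisenberg [1] found the leading term for an elliptic window in $\mathbb R^3$. They conjectured a relative error $O(\varepsilon\log\varepsilon)$. They also gave a logarithmic second term for the ball, whose printed coefficient lacks a factor $1/\pi$. Later work is as follows.

- The second term for a circular window in a general domain was found in [2].
- Three terms for circular windows on a sphere were derived by Cheviakov, Ward and Straube [3] and proved by Chen and Friedman [4].
- The best rigorous result I know for general geometry is due to Nursultanov, Tzou and Tzou [5]. For discs and ellipses on the boundary of a Riemannian 3-manifold, they obtain the terms of order $\varepsilon^{-1}$, $\log\varepsilon$ and $1$, with error $O(\varepsilon\log\varepsilon)$.
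- Matched asymptotics gives the same three orders for several smooth, partially reactive patches, on a sphere [6] and on a general surface (Lindsay, Bernoff, Grebenkov, Hoskins and Ward [7]).
- In arbitrary dimension, [8] proves the leading term, with an error bound, for ball-shaped holes and a quasi-stationary initial law. Expansions to arbitrary order are known in the plane [9].

Asymptotic series for related problems with small perturbations of the boundary are classical [10, 11]. Convergent series are known for small interior holes, and for perturbations at the tip of an exact cone [12, 13]. In those problems the unperturbed geometry is locally invariant under dilation. A curved wall is not.

### New results

**Theorem 1 (all orders and convergence).** Let $d\ge3$ and $N\ge1$.

(a) There is a formal power series $F$ in two variables such that, to all orders,
$$T_\varepsilon\sim\varepsilon^{2-d}F(\varepsilon,\varepsilon^{d-2}\log\varepsilon).\tag{2}$$
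Its constant term is $c_dV/\sum_i\operatorname{cap}W_i$, where $c_d=2/((d-2)|S^{d-1}|)$.

(b) If $\Sigma$ is real-analytic near $p_1,\dots,p_N$, then $F$ converges near $(0,0)$, and (2) is an equality for all small $\varepsilon>0$.

(c) Statements (a) and (b) also hold for $u_{\Gamma_\varepsilon}(x)$ at each fixed $x\in\Omega$, with $F$ depending on $x$.

(d) If $N=1$, the right side of (2) has the form
$$\varepsilon^{2-d}F_1(\varepsilon,\varepsilon^d\log\varepsilon)+\log\varepsilon\;F_2(\varepsilon,\varepsilon^d\log\varepsilon),$$
with power series $F_1,F_2$ that converge in case (b). In particular, for $d=3$,
$$T_\varepsilon\sim\frac{V}{2\pi\varepsilon\operatorname{cap}W_1}+\sum_{j\ge0}\varepsilon^j\,\Pi_j(\log\varepsilon),\qquad\deg\Pi_j\le1+\lfloor j/3\rfloor .$$

For the remaining results let $d=3$. We use the following notation.

- $H$ and $K$ are the mean and Gauss curvatures, with $H=K=1$ for the unit ball.
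- For a unit vector $\omega\in T_x\Sigma$, $\kappa=\kappa_x(\omega)$ is the normal curvature in the direction *perpendicular* to $\omega$.
- $\langle\cdot\rangle_\omega$ is the average over $\omega$. Thus $\langle\kappa\rangle_\omega=H$ and $\langle\kappa^2\rangle_\omega=(3H^2-K)/2$.
- $G$ is the Neumann function: $-\Delta G(x,\cdot)=\delta_x-1/V$, with zero normal derivative and zero mean. Its regular part at $x\in\Sigma$ is
$$R(x)=\lim_{r\to0}\Big[\langle G(x,\exp_xr\omega)\rangle_\omega-\frac1{2\pi r}+\frac{H(x)}{4\pi}\log r\Big].$$

For $z\in T_x\Sigma$ define
$$k_0(x,z)=2\pi R(x)-\tfrac12\big\langle\kappa\log|2z\cdot\omega|\big\rangle_\omega,\qquad
k_1(x,z)=-\tfrac\pi2\Big\langle\big(\tfrac13K-H\kappa+\tfrac78\kappa^2\big)|z\cdot\omega|\Big\rangle_\omega .$$
Let $\nabla k_0$ denote the covariant derivative in $x$. For one window of shape $W$ at $p$, and for $w\in H^{1/2}_{\rm loc}(\mathbb R^2)$, put
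$$\|w\|_*^2=\max\{2\langle f,w\rangle-I(f):\ f\in H^{-1/2}(\mathbb R^2),\ \operatorname{supp}f\subset W,\ \langle f,1\rangle=0\}.$$

**Theorem 2 (five terms for any shape).** Let $d=3$ and $N=1$. Let $\mu$ be the equilibrium measure of $W$, and let $s_\mu=\int s\,d\mu$. With all geometric quantities evaluated at $p$,
$$\frac{2\pi}VT_\varepsilon=\frac1{\varepsilon\operatorname{cap}W}-\frac H2\log\varepsilon+C_0-\frac{\nabla H\cdot s_\mu}2\,\varepsilon\log\varepsilon+C_1\varepsilon+O(\varepsilon^2|\log\varepsilon|).\tag{3}$$
Here $C_0=\iint k_0(s-t)\,d\mu(s)\,d\mu(t)$ and $C_1=\iint k_2(s,t)\,d\mu(s)\,d\mu(t)-\|k_0*\mu\|_*^2$, where
$$k_2(s,t)=k_1(s-t)+\frac K6\,\frac{(s\wedge t)^2}{|s-t|^3}+\frac{s+t}2\cdot\nabla k_0(s-t).$$
The first term of (3) containing $\log^2\varepsilon$ is $-\frac1{16}\|\nabla H\cdot s\|_*^2\,\varepsilon^3\log^2\varepsilon$. It is nonzero exactly when $\nabla H(p)\ne0$.

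If $\Omega$ is the unit ball, then $T_\varepsilon+\frac13\log\varepsilon$ is a convergent Laurent series in $\varepsilon$ for every $W$. No further logarithm occurs.

**Theorem 3 (ellipses and discs).** Let $W$ be a filled ellipse centred at $0$, in any orientation, with support function $h(\omega)=\max_{s\in W}s\cdot\omega$. Then $s_\mu=0$, $1/\operatorname{cap}W=\frac\pi2\langle1/h\rangle_\omega$, and
$$C_0=2\pi R-\tfrac12\big\langle\kappa\,(\log4h-\tfrac32)\big\rangle_\omega,$$
$$C_1=\frac\pi{24}\big\langle h\,(8H\kappa-7\kappa^2-2K)\big\rangle_\omega-\frac2\pi\sum_{n=2,4,\dots}\frac{(2n+1)\,b_n}{[(n-1)n(n+1)(n+2)]^2}.$$
Here $b_n$ is the maximum of $\langle\kappa y\rangle_\omega^2/\langle y^2/h\rangle_\omega$ over $y=q/h^n$, with $q\neq0$ a homogeneous polynomial of degree $n$ in $\omega$. By Cauchy–Schwarz, $0\le b_n\le\langle h\kappa^2\rangle_\omega$.

For a geodesic disc of radius $\varepsilon$,
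$$T_\varepsilon=\frac V{4\varepsilon}\Big[1+\frac{H\varepsilon}\pi\Big(\log\frac1{4\varepsilon}+\frac32\Big)+4R\varepsilon+\Big(\frac{7K-9H^2}{72}-\frac{7(3H^2-K)}{24\pi^2}\Big)\varepsilon^2+O(\varepsilon^3|\log\varepsilon|)\Big].\tag{4}$$
For the unit ball and a cap of angular radius $\varepsilon$, which is the case treated in [1],
$$T_\varepsilon=\frac V{4\varepsilon}\Big[1+\frac\varepsilon\pi\Big(\log\frac1{2\varepsilon}-\frac3{10}\Big)-\Big(\frac1{36}+\frac7{12\pi^2}\Big)\varepsilon^2+O(\varepsilon^3)\Big].\tag{5}$$

The last theorem proves the error conjecture of [1] in a form that assumes nothing about the shape, diameter or number of windows.

**Theorem 4 (uniform error bound).** Let $d=3$ and $\delta=\operatorname{diam}\Omega$. There is $C=C(\Omega)$ such that every compact $\Gamma\subset\Sigma$ of positive capacity satisfies
$$-\frac{H^-}2\log\frac\delta{\operatorname{cap}\Gamma}-C\ \le\ \frac{2\pi}VT(\Gamma)-\frac1{\operatorname{cap}\Gamma}\ \le\ \frac{H^+}2\log\frac\delta{\operatorname{cap}\Gamma}+C,$$
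where $H^\pm=\max_\Gamma\max(\pm H,0)$. Neither factor $\frac12$ can be reduced.

The main step in Theorem 1 is to differentiate the Green form of a small half-ball with respect to its radius, as in Hadamard's variational formula, and then integrate over all scales between $\varepsilon$ and $1$. Lemma 6 uses the parameter trick associated with Angenent [14]. The smooth case of the integration is a simple form of the singular asymptotics lemma of Brüning and Seeley [15]. The use of symbol calculus in §5 follows [5].

## 2. A variational formula

We use the following classical facts [16, Chapters I, II and VI]. For compactly supported $f$ on $\mathbb R^{d-1}$,
$$c_dI(f)=(2\pi)^{1-d}\int|\hat f(\xi)|^2|\xi|^{-1}d\xi .$$
Hence $I$ extends to a bounded coercive form on the $H^{-1/2}$ distributions supported in a fixed compact set. Its minimum over such distributions of mass one is still attained at the equilibrium measure. A positive measure lies in $H^{-1/2}$ exactly when its energy is finite. By localization, this last statement also holds on $\Sigma$.

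We also use the following observation.

**(M)** Suppose a bounded bilinear form on $H^{-1/2}$ is given on smooth functions by a kernel that is continuous off the diagonal and is $O(|x-y|^{2-d})$. Then the same integral gives the form on positive measures of finite energy.

To see this, mollify the measures in charts. The mollified kernels obey the same bound uniformly, so dominated convergence applies.

For $f\in H^{-1/2}(\Sigma)$, let $U_f\in H^1(\Omega)$ be the mean-zero solution of
$$\int\nabla U_f\cdot\nabla\varphi=\langle f,\varphi-\bar\varphi\rangle\qquad(\varphi\in H^1(\Omega)).$$
Thus $U_f(x)=\langle f,G(x,\cdot)\rangle$. Put
$$Q(f,g)=\int_\Omega\nabla U_f\cdot\nabla U_g=\langle g,U_f\rangle .$$
This form is positive definite, and its kernel is $G|_{\Sigma\times\Sigma}$.

**Lemma 5.** We have
$$T(\Gamma)/V=\min\{Q(f,f):\operatorname{supp}f\subset\Gamma,\ \langle f,1\rangle=1\}.$$
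The minimizer $f^*$ is a probability measure, and $u_\Gamma=T(\Gamma)-VU_{f^*}$.

*Proof.* Write $u=u_\Gamma$ and $T=T(\Gamma)$. Define $f^*$ by
$$V\langle f^*,\varphi\rangle=\int\varphi-\int\nabla u\cdot\nabla\varphi .$$
By (1), this functional vanishes on $H^1_\Gamma\supset H^1_0$. So it is an element of $H^{-1/2}(\Sigma)$ supported in $\Gamma$. It has mass one, and $U_{f^*}=(T-u)/V$.

Every $f$ supported in $\Gamma$ annihilates $u$, so $Q(f^*,f)=\langle f,1\rangle T/V$. If $f$ has mass one, it follows that $Q(f,f)=T/V+Q(f-f^*,f-f^*)$.

By the maximum principle, $u>0$ in $\Omega$. For smooth $\varphi\ge0$ and $\eta>0$, test (1) with $\min(\varphi,u/\eta)\in H^1_\Gamma$. This gives $\int_{\{\eta\varphi<u\}}\nabla u\cdot\nabla\varphi\le\int\varphi$. Letting $\eta\to0$ yields $\langle f^*,\varphi\rangle\ge0$. ∎

## 3. The structure of the rescaled form

In this section and the next, *regular* means $C^\infty$ in the smooth case and real-analytic in case (b). For maps into a Banach space it refers to the norm topology.

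Near $p=p_i$ use the coordinates $x=(s,x_d)\mapsto\exp_ps-x_d\,\mathbf n(\exp_ps)$, where $\mathbf n$ is the outer normal. The Dirichlet form becomes $\int a(x)\nabla w\cdot\nabla v\,dx$. The matrix $a$ is symmetric and regular near $0\in\mathbb R^d$, and $a(0)=\mathrm{Id}$.

Distributions are transported by push-forward, so no Jacobians enter their pairings. In particular, the dilate $f_\varepsilon$ is defined by $\langle f_\varepsilon,v\rangle=\langle f,v(\varepsilon\,\cdot)\rangle$.

Let $B_\rho^+=\{|x|<\rho,\ x_d>0\}$. Let $\mathcal V_\rho$ be the space of $H^1(B_\rho^+)$ functions that vanish on the curved part of the boundary. For small $\lambda\in\mathbb R$ and $L\in\mathcal V_1'$, define $w_{\lambda,L}\in\mathcal V_1$ by
$$\int_{B_1^+}a(\lambda x)\nabla w_{\lambda,L}\cdot\nabla v=L(v)\qquad(v\in\mathcal V_1).\tag{6}$$
Let $\mathcal Z\subset\mathcal V_1'$ be the closed subspace of functionals that annihilate every $v$ supported in $\{|x|\le\frac12\}$.

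**Lemma 6.** There is a regular map $(\lambda,s)\mapsto e(\lambda,s)\in\mathcal Z'$, defined near $(0,0)$, such that $w_{\lambda,L}(s,0)=e(\lambda,s)L$ for all $L\in\mathcal Z$.

*Proof.* Take $\chi\in C_c^\infty(\{|x|<\frac12\})$ equal to $1$ on $\{|x|\le\frac14\}$. For small $\tau\in\mathbb R^{d-1}$, the map $\Theta_\tau(x)=x+\chi(x)(\tau,0)$ is a diffeomorphism of $B_1^+$. If $L\in\mathcal Z$, then $L(v\circ\Theta_\tau^{-1})=L(v)$. Hence $w_{\lambda,L}\circ\Theta_\tau$ solves (6) with the same $L$ and with the coefficient matrix
$$\det(D\Theta_\tau)\,(D\Theta_\tau)^{-1}\,a(\lambda\Theta_\tau)\,(D\Theta_\tau)^{-T}.$$
This matrix is a regular $L^\infty$-valued function of $(\lambda,\tau)$. In the analytic case, this holds because $a$ extends holomorphically and $\Theta_\tau$ is affine in $\tau$. Analyticity of $\chi$ is not needed.

By Lax–Milgram and the analyticity of operator inversion, the operator $L\mapsto w_{\lambda,L}\circ\Theta_\tau$ from $\mathcal Z$ to $\mathcal V_1$ depends regularly on $(\lambda,\tau)$. Take traces on $\mathcal O=\{|s|<\frac14\}$. We find that
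$$\Phi(\lambda,\tau):L\mapsto w_{\lambda,L}(\cdot+\tau,0)$$
is regular with values in $\mathcal L(\mathcal Z,L^2(\mathcal O))$.

In the sense of distributions, $\partial_s^\alpha(\Phi L)=(\partial_\tau^\alpha\Phi)L$. So $\Phi$ is regular with values in $\mathcal L(\mathcal Z,H^m(\mathcal O))$ for every $m$. Take $m>(d-1)/2$ and evaluate at $s=0$. ∎

The same proof shows that $w_{\lambda,L}$ has a regular trace near $0$ when $L(v)=\int J(\lambda x)v\,dx$ with $J$ regular. The transformed source $J(\lambda\Theta_\tau)\det D\Theta_\tau$ is then regular in $\tau$.

For $f,g\in H^{-1/2}$ supported in $\{|s|<\rho\}$, define the local Green form by $Q^\rho(f,g)=\langle g,w\rangle$. Here $w\in\mathcal V_\rho$ solves $\int a\nabla w\cdot\nabla v=\langle f,v\rangle$ for all $v\in\mathcal V_\rho$. Scaling gives
$$Q^\rho(f,g)=\rho^{2-d}q_\rho(f_{1/\rho},g_{1/\rho}),\qquad q_\lambda(f,g):=\langle g,w_{\lambda,f}\rangle.\tag{7}$$
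The form $q_\lambda$ is regular in $\lambda$, including at $\lambda=0$.

**Lemma 7.** There are $c>0$ and a function $\mathcal D(\lambda,s,t)$, regular near the origin, with the following property. For small $\rho>0$ and $f,g$ supported in $\{|s|\le c\rho\}$,
$$\partial_\rho Q^\rho(f,g)=\rho^{1-d}\big\langle f\otimes g,\ \mathcal D(\rho,s/\rho,t/\rho)\big\rangle .$$

*Proof.* Let $q_\lambda^r$ be the analogue of $q_\lambda$ on $B_r^+$, for $r$ near $1$. Then $Q^{r\rho}(f,g)=\rho^{2-d}q^r_\rho(f_{1/\rho},g_{1/\rho})$. It therefore suffices to show that $\partial_rq^r_\lambda|_{r=1}$ has a regular kernel near the origin.

Pull back to $B_1^+$ by $x\mapsto(1+(r-1)\psi(|x|))x$. Here $\psi$ is smooth, vanishes on $[0,\frac12]$ and equals $1$ near $1$. Let $\dot a_\lambda$ be the $r$-derivative at $r=1$ of the pulled-back coefficient matrix. It is a regular $L^\infty$-valued function of $\lambda$, and it vanishes for $|x|<\frac12$. For $f,g$ supported near $0$, differentiating the inverse operator gives
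$$\partial_rq^r_\lambda(f,g)\big|_{r=1}=-\int\dot a_\lambda\nabla w_{\lambda,f}\cdot\nabla w_{\lambda,g}.$$

Let $\mathcal H=L^2(B_1^+\setminus B_{1/2}^+;\mathbb R^d)$. For $X\in\mathcal H$, the functional $L_X(v)=\int X\cdot\nabla v$ lies in $\mathcal Z$. By Lemma 6, $w_{\lambda,L_X}(s,0)=(E(\lambda,s),X)_{\mathcal H}$ for a regular $\mathcal H$-valued map $E$.

The symmetry of (6) gives $\int X\cdot\nabla w_{\lambda,f}=\langle f,w_{\lambda,L_X}\rangle$. Hence $\nabla w_{\lambda,f}=\langle f,E(\lambda,\cdot)\rangle$ in $\mathcal H$. So we may take
$$\mathcal D(\lambda,s,t)=-\big(\dot a_\lambda E(\lambda,s),E(\lambda,t)\big)_{\mathcal H}.\qquad∎$$

Fix $\rho_0$ and $c$ so small that the lemmas apply and the $N$ half-balls of radius $\rho_0$ are disjoint. We also require each $\mathcal D$ to be regular near $\{|\lambda|\le\rho_0,\ |(s,t)|_\infty\le2c\}$. In the analytic case, we require its Taylor series to converge absolutely on that set.

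**Lemma 8.** Let $f=\sum f_i$ and $g=\sum g_i$, with $f_i,g_i$ supported sufficiently near $p_i$. Then $Q(f,g)-\sum_iQ_i^{\rho_0}(f_i,g_i)$ is given by a kernel that is regular near each $(p_i,p_j)$.

*Proof.* Give $H^1(\Omega)/\mathbb R$ the Dirichlet inner product. Then $Q(f,g)$ is the dual inner product of the functionals $L_f(\varphi)=\langle f,\varphi-\bar\varphi\rangle$ and $L_g$.

The spaces $\mathcal V_{\rho_0}^{(i)}$, extended by zero, are mutually orthogonal closed subspaces. Let $\mathcal N$ be the orthogonal complement of their sum. The form $Q$ is the sum of the contributions of these $N+1$ subspaces.

A function $\varphi\in\mathcal N$ solves the homogeneous Neumann problem in each half-ball. Rescale $\varphi-\bar\varphi$ to $B_1^+$ and multiply it by a cutoff equal to $1$ on $\{|x|\le\frac34\}$. The result is $w_{\rho_0,L}$ for some $L\in\mathcal Z$ that depends boundedly and linearly on $\varphi$. By Lemma 6, the evaluation $\mathrm{ev}_x:\varphi\mapsto\varphi(x)-\bar\varphi$ is a regular $\mathcal N'$-valued function of $x\in\Sigma$ near $p_i$. So $\mathcal N$ contributes the regular kernel $(\mathrm{ev}_x,\mathrm{ev}_y)_{\mathcal N'}$.

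Let $y_i\in\mathcal V^{(i)}_{\rho_0}$ represent the functional $\varphi\mapsto\bar\varphi$ on that space. The space contributes
$$Q_i^{\rho_0}(f_i,g_i)-\langle f,1\rangle\langle g_i,y_i\rangle-\langle g,1\rangle\langle f_i,y_i\rangle+\bar y_i\,\langle f,1\rangle\langle g,1\rangle .$$
The trace of $y_i$ is regular near $p_i$, by the remark after Lemma 6. ∎

Choose $M$ with $W_i\subset\{|s|<M\}$ for all $i$. Let $\mathcal X$ be the Hilbert space of $N$-tuples of $H^{-1/2}(\mathbb R^{d-1})$ distributions supported in $\{|s|\le M\}$. On $\mathcal X$ define
$$\mathcal A_\varepsilon(f,g)=\varepsilon^{d-2}Q(f_\varepsilon,g_\varepsilon).$$

**Proposition 9.** In the norm of bounded bilinear forms on $\mathcal X$, and to all orders,
$$\mathcal A_\varepsilon\sim\sum_{j\ge0}\varepsilon^jA_j+\varepsilon^{d-2}\log\varepsilon\sum_{j\ge0}\varepsilon^jB_j .\tag{8}$$
Here $A_0(f,f)=c_d\sum_iI(f_i)$. Each $B_j$ is block diagonal, and its kernels are homogeneous polynomials of degree $j$ in $(s,t)$. In the analytic case both series converge, and (8) is an equality for small $\varepsilon>0$.

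*Proof.* A regular kernel $k$ from Lemma 8 contributes $\varepsilon^{d-2}k(\varepsilon s,\varepsilon t)$. This is regular in $\varepsilon$ and vanishes at $\varepsilon=0$. It remains to treat one local form.

Put $\beta=M/c$ and $z=(s,t)$. Integrate Lemma 7 from $\beta\varepsilon$ to $\rho_0$ and use (7):
$$\varepsilon^{d-2}Q^{\rho_0}(f_\varepsilon,g_\varepsilon)=\beta^{2-d}q_{\beta\varepsilon}(f_{1/\beta},g_{1/\beta})+\Big\langle f\otimes g,\int_{\beta\varepsilon}^{\rho_0}v(\rho,\varepsilon/\rho,z)\,\frac{d\rho}\rho\Big\rangle,\tag{9}$$
where $v(\rho,y,z)=y^{d-2}\mathcal D(\rho,yz)$. The first term is regular in $\varepsilon$.

Let $v_{kl}(z)$ be the Taylor coefficient of $\rho^ky^l$ in $v$. It vanishes for $l<d-2$. Otherwise it is a homogeneous polynomial of degree $l-d+2$. We have
$$\int_{\beta\varepsilon}^{\rho_0}\rho^k\Big(\frac\varepsilon\rho\Big)^l\frac{d\rho}\rho=
\begin{cases}\dfrac{\rho_0^{k-l}\varepsilon^l-\beta^{k-l}\varepsilon^k}{k-l},&k\ne l,\\[2mm]
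\varepsilon^k\big(\log(\rho_0/\beta)-\log\varepsilon\big),&k=l.\end{cases}\tag{10}$$

*Analytic case.* By the choice of $\rho_0$ and $c$,
$$\sum_{k,l}\rho_0^k\,\beta^{-l}\sup|v_{kl}|<\infty,$$
where the supremum is over the complex polydisc $|z|_\infty\le2M$. For complex $|\varepsilon|\le\rho_0/\beta$, both $|\rho_0^{k-l}\varepsilon^l|$ and $|\beta^{k-l}\varepsilon^k|$ are at most $\rho_0^k\beta^{-l}$. Also $|k-l|\ge1$ when $k\neq l$.

We may therefore sum (10) term by term. The integral in (9) equals
$$\text{(a holomorphic function of }(\varepsilon,z))-\log\varepsilon\sum_k\varepsilon^kv_{kk}(z),$$
and the last series is holomorphic too. Cauchy's estimates in $z$ give convergence in the norm of forms.

*Smooth case.* Fix $J$. Taylor's formula in $\rho$ and then in $y$ writes $v-\sum_{k,l<J}v_{kl}\rho^ky^l$ as a finite sum of terms
$$\rho^Jy^l\,v_1(\rho,z)\ \ (l<J),\qquad \rho^ky^J\,v_2(y,z)\ \ (k<J),\qquad \rho^Jy^J\,v_3(\rho,y,z),$$
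with $v_1,v_2,v_3$ smooth. A term of the first type integrates to
$$\varepsilon^l\int_0^{\rho_0}\rho^{J-l-1}v_1\,d\rho+O(\varepsilon^J).$$
The second type is handled in the same way, after the substitution $y=\varepsilon/\rho$. The third contributes $O(\varepsilon^J|\log\varepsilon|)$. These bounds hold with any number of $z$-derivatives. Together with (10), they prove (8).

*The leading form.* Substitute $\rho=\varepsilon r$ in (9). Since $d\ge3$, dominated convergence shows that the integral tends to $\int_\beta^\infty r^{1-d}\mathcal D(0,z/r)\,dr$. Both $q_0$ and $\mathcal D(0,\cdot)$ depend only on $a(0)$. So the limit of (9) is the same as for $a\equiv\mathrm{Id}$.

For $a\equiv\mathrm{Id}$, reflection shows that the kernel of $Q^{\rho_0}$ is twice the Dirichlet Green function of a ball. The limit therefore has kernel $c_d|s-t|^{2-d}$. ∎

## 4. Proof of Theorem 1

Let $\mathcal X_W\subset\mathcal X$ be the closed subspace with $\operatorname{supp}f_i\subset W_i$. View forms on it as operators $\mathcal X_W\to\mathcal X_W'$. The mass functional $m(f)=\sum_i\langle f_i,1\rangle$ is nonzero on $\mathcal X_W$. By Lemma 5, the escape time and the rescaled minimizer are
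$$\frac{\varepsilon^{d-2}T_\varepsilon}V=\frac1{m(\mathcal A_\varepsilon^{-1}m)},\qquad f^{\varepsilon}=\frac{\mathcal A_\varepsilon^{-1}m}{m(\mathcal A_\varepsilon^{-1}m)}.$$
Since $A_0$ is coercive, both right sides are analytic functions of the operator $\mathcal A_\varepsilon$ near $A_0$. Also $m(A_0^{-1}m)=c_d^{-1}\sum_i\operatorname{cap}W_i$. Substituting (8) proves (a) and (b).

For (c), Lemma 5 gives
$$u_{\Gamma_\varepsilon}(x)=T_\varepsilon-V\sum_i\big\langle f_i^\varepsilon,\ G(x,\exp_{p_i}(\varepsilon\,\cdot))\big\rangle .$$
Near $p_i$, the function $G(x,\cdot)+y_i$ solves the homogeneous Neumann problem. As in Lemma 8, the trace of $G(x,\cdot)$ is therefore regular there. This proves (c).

For (d), let $\mu$ be the equilibrium measure of $W_1$, and let $\mathcal X_0=\mathcal X_W\cap\ker m$. Let $\mathcal A_\varepsilon^0$ be the restriction of $\mathcal A_\varepsilon$ to $\mathcal X_0\times\mathcal X_0$. Put $r_\varepsilon=\mathcal A_\varepsilon(\mu,\cdot)|_{\mathcal X_0}$. Minimizing over $\mu+\mathcal X_0$ gives
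$$\frac{\varepsilon^{d-2}T_\varepsilon}V=\mathcal A_\varepsilon(\mu,\mu)-r_\varepsilon\big((\mathcal A^0_\varepsilon)^{-1}r_\varepsilon\big).\tag{11}$$

By minimality of $\mu$, we have $A_0(\mu,\cdot)=0$ on $\mathcal X_0$. The kernel of $B_0$ is constant, so $B_0$ vanishes if either argument is in $\mathcal X_0$. The kernel of $B_1$ is linear, so $B_1$ vanishes if both arguments are in $\mathcal X_0$.

Hence $\mathcal A^0_\varepsilon$ and its inverse are power series in $\varepsilon$ and $\vartheta=\varepsilon^d\log\varepsilon$. Moreover
$$r_\varepsilon=\varepsilon\,r^{(1)}(\varepsilon)+\varepsilon^{d-1}\log\varepsilon\;r^{(2)}(\varepsilon),\tag{12}$$
with power series $r^{(1)},r^{(2)}$ whose constant terms are $A_1(\mu,\cdot)$ and $B_1(\mu,\cdot)$. The pairwise products of the two prefactors in (12) are $\varepsilon^2$, $\vartheta$ and $\vartheta\,\varepsilon^{d-2}\log\varepsilon$. So (11) has the form stated in (d). ∎

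## 5. The Neumann function in three dimensions

The next lemma adds one order to the expansion in [5].

**Lemma 10.** Uniformly in $x\in\Sigma$, as $z\to0$ in $T_x\Sigma$,
$$2\pi G\big(\exp_x(-\tfrac z2),\exp_x\tfrac z2\big)=\frac1{|z|}+k_0(x,z)+k_1(x,z)+O\big(|z|^2\,\big|\log|z|\big|\big).$$
The function $R$ is smooth.

*Proof.* We use two published facts.

The first is from Lee and Uhlmann [17]; see also [18]. In boundary normal coordinates, let $\gamma(s,x_3)$ be the metric of the parallel surfaces, and let a prime denote $\partial_{x_3}$. The Dirichlet-to-Neumann map is a classical pseudodifferential operator with principal symbol $\varrho=|\xi|_\gamma$. Its full symbol is obtained by solving
$$\Lambda^2-\Lambda'+2H\Lambda+\Delta_\gamma=0\tag{13}$$
recursively, modulo smoothing operators, and setting $x_3=0$. In (13), $H$ is the mean curvature of the parallel surface.

The second is the Neumann function of the unit ball [3]. For $x,y\in S^2$ and $r=|x-y|$,
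$$2\pi G(x,y)=\frac1r-\frac12\log\frac{r(2+r)}4-\frac9{10}.\tag{14}$$

*The form of the symbol.* If $f$ has mass zero, then $U_f$ is harmonic with Neumann data $f$. So the operator with kernel $G|_{\Sigma\times\Sigma}$ is a parametrix of $\Lambda$.

By (13) and the composition formula, its symbol of degree $-1-j$ is a universal polynomial in the derivatives of $\gamma$, with coefficients depending on $\gamma$ and $\xi$. Each monomial contains $j$ derivatives in total. Each tangential derivative comes with a factor $\xi$ or a derivative $\partial_\xi$. So the parity of a monomial in $\xi$ is the parity of its number of tangential derivatives.

Evaluate at the centre $x$ of normal coordinates, where $\partial_s\gamma=0$. For $j\le2$, only two kinds of terms with tangential derivatives survive. Both have degree $-3$.

- The terms in $\partial_s\gamma'$ are odd in $\xi$.
- The terms in $\partial_s^2\gamma$ sum to $K$ times a universal even function of $\xi$.

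*The terms without tangential derivatives.* These are found by treating (13) as a scalar equation. For $n=1/\Lambda$ it reads
$$1+n'+2Hn=\varrho^2n^2 .$$
Put $\kappa=2H-\varrho'/\varrho=-\frac12(\log(\varrho^2\det\gamma))'$. Let $S$ be the shape operator at $x$, so that $\gamma(0,x_3)=(1-x_3S)^2$. For a unit covector $\xi=\omega$,
$$\varrho^2\det\gamma=|(1-x_3S)\omega^\perp|^2=1-2x_3\kappa_x(\omega)+x_3^2\big(2H(x)\kappa_x(\omega)-K(x)\big).$$
So at $x_3=0$ we have $\kappa=\kappa_x(\omega)$ and $\kappa'=K-2H\kappa+2\kappa^2$.

Substituting $n=\varrho^{-1}+\alpha_1\varrho^{-2}+\alpha_2\varrho^{-3}+\cdots$ gives
$$2\alpha_1=\kappa,\qquad 2\alpha_2+\alpha_1^2=\alpha_1'+2(\kappa-H)\alpha_1 .$$
Therefore $\alpha_2=\frac14K-H\kappa+\frac78\kappa^2$.

*From symbol to kernel.* Invert the Fourier transform in polar coordinates. Modulo smooth functions of $y$,
$$\int_1^\infty\frac{\cos ry}r\,dr\equiv-\log|y|,\qquad\int_1^\infty\frac{\cos ry}{r^2}\,dr\equiv-\frac\pi2|y|,\qquad\int_1^\infty\frac{\sin ry}{r^2}\,dr\equiv-y\log|y| .$$
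A symbol of order $-4$ has a kernel equal to an affine function of $z$ plus $O(|z|^2|\log|z||)$. Finally, divide by the area element $1-K|z|^2/6+O(|z|^3)$. We obtain
$$2\pi G(x,\exp_xz)=\frac1{|z|}+k_0(x,z)-\frac\pi2\langle\alpha_2|z\cdot\omega|\rangle_\omega+K\phi(z)+k_{\rm odd}(x,z)+O(|z|^2|\log|z||).$$
Here $\phi$ is a universal even function, homogeneous of degree one. The term $k_{\rm odd}$ is odd in $z$ and is $O(|z||\log|z||)$. All coefficients, including $R$, are smooth in $x$.

On the unit sphere $r=2\sin(|z|/2)$, so the term of degree one in (14) is $-\frac5{24}|z|$. There $\alpha_2=\frac18$, which contributes $-\frac18|z|$. Hence $\phi(z)=-|z|/12$. Since $\frac\pi2\langle|z\cdot\omega|\rangle_\omega=|z|$, the two even terms of degree one add up to $k_1$.

Now Taylor-expand the coefficients about the geodesic midpoint of the two points, using parallel transport. This changes only the odd term and the remainder. Since $G$ is symmetric, averaging over $z$ and $-z$ removes the odd term. ∎

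## 6. Proof of Theorem 2

In normal coordinates at $p$, rescaled by $\varepsilon$, the metric of $\Sigma$ is
$$|v|^2-\tfrac13K\varepsilon^2(s\wedge v)^2+O(\varepsilon^3|v|^2).$$
The geodesic from $s$ to $t$ differs from the straight segment by $O(\varepsilon^2|s-t|^2)$ in $C^1$. So the points $\exp_p\varepsilon s$ and $\exp_p\varepsilon t$ have midpoint $\exp_p(\varepsilon\frac{s+t}2+O(\varepsilon^3))$. In a radially parallel frame, the vector $z$ of Lemma 10 satisfies
$$z=\varepsilon(t-s)+O(\varepsilon^3|s-t|),\qquad |z|^2=\varepsilon^2|s-t|^2-\tfrac13K\varepsilon^4(s\wedge t)^2+O(\varepsilon^5|s-t|^2).$$
Lemma 10 now gives
$$\begin{aligned}2\pi\varepsilon\,G(\exp_p\varepsilon s,\exp_p\varepsilon t)={}&\frac1{|s-t|}-\frac H2\varepsilon\log\varepsilon+\varepsilon k_0(s-t)\\&-\frac{\nabla H\cdot(s+t)}4\,\varepsilon^2\log\varepsilon+\varepsilon^2k_2(s,t)+O\Big(\frac{\varepsilon^3|\log\varepsilon|}{|s-t|}\Big).\end{aligned}$$

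Test this on smooth functions and compare with (8). Asymptotic coefficients are unique, so the forms $2\pi A_1$, $2\pi A_2$, $2\pi B_0$, $2\pi B_1$ have the respective kernels
$$k_0(s-t),\qquad k_2(s,t),\qquad-\tfrac12H,\qquad-\tfrac14\nabla H\cdot(s+t).$$
By (M), these kernels may be integrated against $\mu$. Boundedness of $A_1$ shows that $k_0*\mu\in H^{1/2}_{\rm loc}$.

For $f\in\mathcal X_0$, the constant terms in (12) are therefore
$$2\pi r^{(1)}(0)f=\langle f,k_0*\mu\rangle,\qquad 2\pi r^{(2)}(0)f=-\tfrac14\langle f,\nabla H\cdot s\rangle .$$
Also $2\pi\mathcal A^0_\varepsilon=I+O(\varepsilon)$. Hence
$$2\pi\,r_\varepsilon\big((\mathcal A_\varepsilon^0)^{-1}r_\varepsilon\big)=\varepsilon^2\|k_0*\mu\|_*^2+O(\varepsilon^3|\log\varepsilon|).$$
Substituting in (11) gives (3).

The lowest term of (11) containing $\log^2\varepsilon$ comes from taking $r^{(2)}(0)$ in both factors. This gives the stated coefficient. Suppose $w=\nabla H\cdot s$ is not identically zero. Then $f=(w-\int w\,d\mu)\mu$ lies in $\mathcal X_0$, and $\langle f,w\rangle$ is the variance of $w$ under $\mu$. This variance is positive, because a measure of finite energy gives no mass to a line. So $\|w\|_*>0$.

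For the unit ball, write $|\exp_p\varepsilon s-\exp_p\varepsilon t|=\varepsilon|s-t|\,\theta(\varepsilon,s,t)$. Then $\theta=1$ at $\varepsilon=0$, and every $\varepsilon$-derivative of $\theta$ is bounded uniformly in $s\ne t$. By (14), the only logarithmic term in (8) is $-\frac1{4\pi}\varepsilon\log\varepsilon$. Thus $B_j=0$ for $j\ge1$. The sphere is analytic and $V/4\pi=\frac13$, so (11) shows that $\varepsilon(T_\varepsilon+\frac13\log\varepsilon)$ is analytic at $\varepsilon=0$. ∎

## 7. Proof of Theorem 3

Let $\mathcal Rf(\omega,v)$ be the density of the image of $f$ under $s\mapsto v=s\cdot\omega$. Parametrize a pair of points by the line $\{s\cdot\omega=v\}$ through them and by their positions on that line. The Jacobian is $|s-t|$. So for any bounded function $\Psi$ of the line,
$$\iint\frac{\Psi}{|s-t|}\,f(s)g(t)\,ds\,dt=\pi\Big\langle\int\Psi(\omega,v)\,\mathcal Rf\,\mathcal Rg\,dv\Big\rangle_\omega .\tag{15}$$

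Write $W$ as the image of the unit disc under a linear map $\mathsf A$. Project the uniform probability measure on $S^2$ to the disc, and let $\mu$ be its image under $\mathsf A$.

Spherical harmonics of degree $n$ that are even in the third coordinate are polynomials in the first two. They give a space $\mathcal P_n$ of polynomials on $W$, and the spaces $\mathcal P_n$ together span all polynomials. On the equator these harmonics restrict to exactly the homogeneous polynomials of degree $n$.

By the Funk–Hecke formula, the mean of a degree-$n$ harmonic $Y$ over the circle $\{x\cdot e=v\}$ is $Y(e)P_n(v)$, where $P_n$ is the Legendre polynomial. Take $e=\mathsf A^T\omega/h(\omega)$. For $Y\in\mathcal P_n$ this gives
$$\mathcal R(Y\mu)(\omega,v)=\frac{y(\omega)}{2h}\,P_n(v/h)\,\mathbf 1_{|v|<h},\qquad y=q/h^n,\tag{16}$$
where $q$ ranges over all homogeneous polynomials of degree $n$.

The measures $Y\mu$, with $Y$ a polynomial, are dense in $\mathcal X_W$. Indeed, $C_c^\infty(\operatorname{int}W)$ is dense, by dilation and mollification. Each of its elements is $g\mu$ with $g$ continuous, and $I((g-Y)\mu)\le\|g-Y\|_\infty^2I(\mu)$.

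By (15) and (16), the spaces $\mathcal P_n\mu$ are mutually $I$-orthogonal, and
$$I(Y\mu)=\frac\pi{2(2n+1)}\langle y^2/h\rangle_\omega .\tag{17}$$
Those with $n\ge1$ have mass zero. So $\mu$ is the equilibrium measure, and $1/\operatorname{cap}W=\frac\pi2\langle1/h\rangle_\omega$.

*The integrals against $\mu\otimes\mu$.* By central symmetry, $s_\mu$ and the integral of the gradient term in $k_2$ vanish. Under $\mu\otimes\mu$, the variables $s\cdot\omega$ and $t\cdot\omega$ are independent and uniform on $[-h,h]$. Their distance has mean $\frac23h$, and its logarithm has mean $\log2h-\frac32$. This gives $C_0$, and also
$$\iint k_1\,d\mu\,d\mu=-\frac\pi3\Big\langle h\big(\tfrac13K-H\kappa+\tfrac78\kappa^2\big)\Big\rangle_\omega .$$
On the line through $s$ and $t$ we have $(s\wedge t)^2/|s-t|^2=v^2$. So (15) gives
$$\iint\frac{(s\wedge t)^2}{|s-t|^3}\,d\mu\,d\mu=\frac\pi6\langle h\rangle_\omega .$$
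Together these yield $\iint k_2\,d\mu\,d\mu=\frac\pi{24}\langle h(8H\kappa-7\kappa^2-2K)\rangle_\omega$.

*The term $\|k_0*\mu\|_*^2$.* Put
$$\ell(v)=1+\tfrac12\int_{-1}^1\log|v-v'|\,dv'=\tfrac12\big[(1+v)\log(1+v)+(1-v)\log(1-v)\big],$$
and $\ell_n=\int_{-1}^1\ell P_n$. Since $\ell$ is even, $\ell_n=0$ for odd $n$. For even $n\ge2$, use
$$\ell''=(1-v^2)^{-1},\qquad\big((1-v^2)^2P_n''\big)''=(n-1)n(n+1)(n+2)P_n,\qquad\int_{-1}^1(1-v^2)P_n''=4 .$$
Two integrations by parts give
$$\ell_n=\frac4{(n-1)n(n+1)(n+2)} .$$

For $Y\in\mathcal P_n$ with $n\ge1$, the definition of $k_0$ and (16) give $\langle Y\mu,k_0*\mu\rangle=-\frac14\ell_n\langle\kappa y\rangle_\omega$. Maximize separately on each orthogonal block, using (17):
$$\|k_0*\mu\|_*^2=\frac1{8\pi}\sum_{n\ge1}(2n+1)\,\ell_n^2\,b_n .$$
This proves the formula for $C_1$.

*The disc.* Here $h=1$, and $y=\kappa$ is admissible for every even $n\ge2$. So $b_n=\langle\kappa^2\rangle_\omega=(3H^2-K)/2$.

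By Parseval's identity, $\frac14\sum_{n\ge1}(2n+1)\ell_n^2$ is the variance of $\ell$ under the uniform law on $[-1,1]$. We have $\ell(2x-1)=\log2+x\log x+(1-x)\log(1-x)$, and
$$\int_0^1x\log x=-\frac14,\qquad\int_0^1x^2\log^2x=\frac2{27},\qquad\int_0^1x(1-x)\log x\log(1-x)=\frac{37}{108}-\frac{\pi^2}{36}.$$
The last integral is a mixed derivative of the beta function at $(2,2)$. The variance is therefore $\frac7{12}-\frac{\pi^2}{18}$, and
$$C_1=\frac\pi{48}(3K-5H^2)-\frac{3H^2-K}{4\pi}\Big(\frac7{12}-\frac{\pi^2}{18}\Big)=\frac{\pi(7K-9H^2)}{144}-\frac{7(3H^2-K)}{48\pi}.$$
This gives (4).

For the unit ball, (14) gives $2\pi R=\frac12\log2-\frac9{10}$. The last statement of Theorem 2 removes the logarithm from the error term. This gives (5). ∎

## 8. Proof of Theorem 4

By Lemma 10 and the smoothness of $G$ off the diagonal, there is $C'=C'(\Omega)$ such that
$$\Big|2\pi G(x,y)-\frac1{|x-y|}-\frac{H(x)}2\log\frac\delta{|x-y|}\Big|\le C'\qquad(x\ne y\in\Sigma).$$
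Let $\nu$ be a probability measure of finite energy on $\Gamma$. Jensen's inequality gives
$$0\le\iint\log\frac\delta{|x-y|}\,d\nu\,d\nu\le\log(\delta I(\nu)).$$
Using (M), we obtain
$$I(\nu)-\tfrac12H^-\log(\delta I(\nu))-C'\ \le\ 2\pi Q(\nu,\nu)\ \le\ I(\nu)+\tfrac12H^+\log(\delta I(\nu))+C'.$$

For the upper bound, take $\nu$ to be the equilibrium measure of $\Gamma$ and apply Lemma 5.

For the lower bound, take $\nu=f^*$, which is a probability measure by Lemma 5. Then $I(\nu)\ge1/\operatorname{cap}\Gamma\ge1/\delta$. Consider $\phi(t)=t-\frac12H^-\log(\delta t)$ on $[1/\delta,\infty)$. Its derivative is at least $-\delta H^-/2$ everywhere, and is nonnegative for $t\ge H^-/2$. Hence
$$\phi(I(\nu))\ge\phi(1/\operatorname{cap}\Gamma)-\tfrac14\delta\,(H^-)^2 .$$
Since $H^-\le\max_\Sigma|H|$, the lower bound follows.

Finally, $\exp_p$ changes Euclidean distances within $\varepsilon W$ by a factor $1+O(\varepsilon^2)$. So $1/\operatorname{cap}\Gamma_\varepsilon=1/(\varepsilon\operatorname{cap}W)+O(\varepsilon)$. Formula (3), applied at a point with $H(p)>0$ or with $H(p)<0$, shows that the corresponding factor $\frac12$ cannot be reduced. ∎
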